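\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand*{\cD}{\mathcal{D}}

\title{A short proof of the rainbow even cycle theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Dong and Xu that any $\lfloor 6(n-1)/5\rfloor+1$ even cycles on $n$ vertices, repetitions allowed, contain a rainbow even cycle. The proof uses only edge exchanges in a largest rainbow forest and one application of Hall's marriage theorem.
\end{abstract}

\section{Introduction}

Let $\cD=(D_1,\dots,D_m)$ be a family of sets, not necessarily distinct, and call the indices $1,\dots,m$ \emph{colors}. A \emph{rainbow set} is a set whose elements have been given distinct colors, in such a way that an element of color $i$ belongs to $D_i$. Many theorems say that a property shared by sufficiently many sets $D_i$ passes to some rainbow set. Examples are B\'ar\'any's colorful Carath\'eodory theorem \cite{barany} and the theorem of Aharoni and Berger \cite{AB} on rainbow matchings in bipartite graphs.

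Here the sets $D_i$ are cycles. All graphs are simple and are identified with their edge sets, and $V(G)$ is the vertex set of $G$. An edge may lie in several $D_i$, but a rainbow graph uses it at most once, with one specified color. Aharoni, Briggs, Holzman and Jiang settled the problem for odd cycles.

\begin{theorem}[\cite{ABHJ}]
Any $2\lceil n/2\rceil-1$ odd cycles on $n$ vertices contain a rainbow odd cycle.
\end{theorem}

For even cycles they gave a lower bound of about $6n/5$ and an upper bound of about $3n/2$, and asked for the exact value. Dong and Xu found it, and our purpose is to give a simpler proof of their result.

\begin{theorem}[\cite{DX}]\label{thm:main}
If a family of $m$ even cycles on $n$ vertices contains no rainbow even cycle, then $m\le 6(n-1)/5$. Equivalently, $\lfloor 6(n-1)/5\rfloor+1$ even cycles always contain a rainbow even cycle.
\end{theorem}

The bound is attained for every $n\ge4$. We recall the examples from \cite{DX}, of which $\cD_6$ and the gluing step go back to \cite{ABHJ}. Writing $k\cdot C$ for $k$ copies of a cycle $C$, let
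\begin{gather*}
\cD_4=\{3\cdot(1234)\},\qquad
\cD_5=\{2\cdot(1234),\ 2\cdot(1253)\},\\
\cD_6=\{3\cdot(1234),\ 3\cdot(1356)\},\qquad
\cD_7=\{3\cdot(1234),\ 3\cdot(1567),\ (2457)\},\\
\cD_8=\{5\cdot(123456),\ 3\cdot(1748)\}.
\end{gather*}
In $\cD_7$, an even cycle uses an even number of edges of $(2457)$, so a rainbow one uses none. With these edges set aside, the only even cycles in each union are the listed ones, and none of them has enough colors to be rainbow. Gluing on a copy of $\cD_6$ at a single vertex adds five vertices and six cycles, which covers all larger $n$.

\paragraph{Proof strategy.}
Take a rainbow forest $F$ with as many edges as possible. Each cycle whose color is missing from $F$ spans a subtree of $F$, and a parity argument shows that these subtrees are edge-disjoint. Each has at least three edges, so already $m\le 4(n-1)/3$.

To reach the sharp bound, we let a missing color enter $F$ in exchange for another color, and repeat. Disjointness of the subtrees implies that chains of exchanges begun by different missing colors never meet. Moreover, the colors that can be reached from one missing color form a subfamily with no more vertices than cycles. Such a subfamily has at least six members, so at most one sixth of the colors are missing from $F$.

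The use of a maximal rainbow forest and its fundamental cycles comes from \cite[Proposition~2.1]{ABHJ}, and both \cite{ABHJ} and \cite{DX} use the fact that a theta graph contains an even cycle. Our exchanges are the usual ones from matroid intersection \cite{edmonds}; they also appear in \cite[Section~4]{ABHJ} and \cite{DX}. The proof in \cite{DX}, the only earlier one we know, optimizes four parameters over ``Frankenstein graphs'' assembled from trees, long odd cycles and almost rainbow theta graphs, and then treats rainbow triangles and $5$-cycles separately. We need none of this. The new ingredients are the two disjointness statements (Lemmas~\ref{lem:spans} and~\ref{lem:disjoint}) and a short treatment of five vertices (Lemma~\ref{lem:small}).

Section~\ref{sec:spans} studies a single forest, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Bases and spans}\label{sec:spans}

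From now on, $\cD=(D_1,\dots,D_m)$ is a family of even cycles on $n$ vertices with no rainbow even cycle. Forests are taken on the whole vertex set, so an isolated vertex counts as a component. A \emph{base} is a rainbow forest with the largest possible number of edges. A color is \emph{spare} for a base if no edge of the base has that color.

Let $F$ be a base and let $i$ be a spare color. No edge of $D_i$ joins two components of $F$, since it could be added to $F$ with color $i$. Hence $V(D_i)$ lies in one component. The \emph{span} of $i$ is the smallest subtree $T_i$ of $F$ that contains $V(D_i)$. The edges of $D_i\setminus F=D_i\setminus T_i$ are the \emph{chords} of $i$. A chord $f$ closes a unique cycle $C_f\subseteq T_i+f$. This cycle is rainbow once $f$ is given color $i$, so it is odd.

\begin{observation}\label{obs:cut}
Every edge $e\in T_i$ lies on $C_f$ for some chord $f$ of $i$. If $e\notin D_i$, then there are at least two such chords.
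\end{observation}

\begin{proof}
By the minimality of $T_i$, both components of $T_i-e$ meet $V(D_i)$. So at least two edges of the cycle $D_i$ join these components. Any such edge other than $e$ is a chord whose cycle passes through $e$.
\end{proof}

\begin{lemma}\label{lem:spans}
In any base, the spans of distinct spare colors are edge-disjoint.
\end{lemma}

\begin{proof}
Suppose that $T_i$ and $T_j$ share an edge, where $i\ne j$. By Observation~\ref{obs:cut}, there are chords $f$ of $i$ and $g$ of $j$ such that $C_f$ and $C_g$ share an edge of $F$.

We can arrange that $f\ne g$. Indeed, suppose that $f=g$. The odd cycle $C_g$ is not contained in the even cycle $D_i$, so it has an edge $e\notin D_i$. As $C_g=C_f\subseteq T_i+f$ and $f\in D_i$, we have $e\in T_i$. By Observation~\ref{obs:cut}, $e$ lies on the cycles of two chords of $i$, and we replace $f$ by one that differs from $g$.

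Now $F+f+g$ is rainbow, with $f$ colored $i$ and $g$ colored $j$. The paths $C_f-f$ and $C_g-g$ lie in a forest and share an edge, so their intersection is a path with at least one edge. Therefore the symmetric difference $C_f\mathbin{\triangle}C_g$ is a cycle. It is rainbow, and its length $|C_f|+|C_g|-2|C_f\cap C_g|$ is even, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Tokens and territories}

A \emph{position} is a base together with one labeled token on each spare color. The span of a token is the span of the color it occupies. A \emph{move} of the token on color $i$ is the following operation:
\begin{quote}
Choose a chord $f$ of $i$ and an edge $e\in C_f-f$, say of color $a$. Delete $e$ from the base, insert $f$ with color $i$, and carry the token from $i$ to $a$.
\end{quote}
The new graph is a rainbow forest of the same size, in which $a$ is spare instead of $i$. So a move leads to another position. The moves available to a token depend only on its color and on its span, viewed as a colored tree.

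Fix an initial position, with base $F_0$. The \emph{territory} of a token is the set of colors that it can reach by zero or more moves while all other tokens stay still.

\begin{lemma}\label{lem:disjoint}
The territories of distinct tokens are disjoint.
\end{lemma}

\begin{proof}
The only edge that a move deletes lies in the span of the moving token. By Lemma~\ref{lem:spans}, every other token keeps its colored span, and hence its available moves. This gives the following rule.
\begin{itemize}
\item[$(*)$] If moves $\mu$ and $\nu$ of different tokens are available in some position, then both $\mu\nu$ and $\nu\mu$ can be played, and they lead to the same position.
\end{itemize}
Let $\mu_1\cdots\mu_s$ be a sequence of moves of one token and $\nu_1\cdots\nu_t$ a sequence of moves of another, each playable from the same position. We show by induction on $t$ that $\nu_1\cdots\nu_t\mu_1\cdots\mu_s$ is playable. This is trivial for $t=0$. For $t\ge1$, rule $(*)$ shows that $\nu_1$ stays available while $\mu_1,\dots,\mu_s$ are played. It also lets us pass $\nu_1$ from the end of $\mu_1\cdots\mu_s\nu_1$ to the front, one step at a time. So both $\mu_1\cdots\mu_s$ and $\nu_2\cdots\nu_t$ are playable after $\nu_1$, and the induction hypothesis applies.

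Consequently, if two territories shared a color, then both tokens could be brought to that color at once. But the tokens in a position occupy distinct colors.
\end{proof}

\begin{lemma}\label{lem:closed}
If $R$ is a territory, then $\bigl|\bigcup_{a\in R}V(D_a)\bigr|\le|R|$.
\end{lemma}

\begin{proof}
Let the token with territory $R$ start on color $i$ and move alone. At each moment, let $H$ be the subforest of the current base formed by the edges with colors in $R$.

The span of the token is always contained in $H$. Indeed, by Observation~\ref{obs:cut} any edge of the span can be deleted by the next move, which takes the token to the color of that edge. Thus a move replaces $H$ by $H-e+f$, where $e\in C_f-f\subseteq H$. It follows that the vertex sets of the components of $H$ never change. Let $U$ be the one that contains $V(D_i)$.

The span is a subtree of $H$, and it starts inside $U$. It stays inside $U$, because the ends of the edge $e$ deleted by a move belong to both the old span and the new one: if $e$ had color $a$, then $e\in D_a$. Hence $V(D_a)\subseteq U$ for every $a\in R$. Finally, the initial $H$ misses the color $i\in R$, so it has at most $|R|-1$ edges. Therefore $|U|\le|R|$.
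\end{proof}

\subsection{Finishing the proof}

It remains to rule out small territories. We use Hall's theorem \cite{hall}: finite sets $X_1,\dots,X_k$ have distinct representatives unless, for some $s$, there are $s$ of them whose union has fewer than $s$ elements. The case $k=4$ of the next lemma is noted in \cite[Section~5.2]{ABHJ}.

\begin{lemma}\label{lem:small}
Let $1\le k\le5$. Any $k$ even cycles with at most $k$ vertices in total contain a rainbow even cycle.
\end{lemma}

\begin{proof}
Call the cycles $D_1,\dots,D_k$. They all have length $4$, and their union has $4$ or $5$ vertices. After discarding a cycle if necessary, we may assume that the union has exactly $k$ vertices. Let $C$ be a cycle that occurs most often among them. Split the vertices into two sides so that all edges of $C$ cross and, if $k=5$, so does some edge of the union at the vertex outside $C$. Let $X_i$ be the set of crossing edges of $D_i$. Then $|X_1\cup\dots\cup X_k|\ge k$.

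The sides have sizes $2$ and $k-2\le3$, so the non-crossing pairs contain no cycle except possibly one triangle. This has two consequences. First, the even number $|X_i|$ is not zero, so it is $2$ or $4$. Second, $X_i=X_j$ implies $D_i=D_j$. Indeed, $D_i\mathbin{\triangle}D_j$ then consists of an even number of non-crossing edges and has all degrees even, so it is empty.

If $X_1,\dots,X_k$ have distinct representatives, then these form a rainbow bipartite graph with $k$ edges on $k$ vertices, which contains a rainbow even cycle. Otherwise, some $s$ of the sets have a union with fewer than $s$ edges. Here $3\le s<k$, so $s\in\{3,4\}$. Each of these $s$ sets therefore has size $2$, and none comes from a copy of $C$. If $s=3$, all three sets are equal. If $s=4$, two of them are equal, since three edges form only three pairs. In both cases some cycle occurs at least $6-s$ times, and hence so does $C$. Thus $k\ge s+(6-s)=6$, a contradiction.
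\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $m-|F_0|$ tokens. Their territories are disjoint by Lemma~\ref{lem:disjoint}, and each contains at least six colors by Lemmas~\ref{lem:closed} and~\ref{lem:small}. So $6(m-|F_0|)\le m$, that is,
\[
\frac{5m}{6}\le|F_0|\le n-1.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The proof shows that any $m$ even cycles contain a rainbow even cycle or a rainbow forest with at least $5m/6$ edges. The constant enters only through Lemma~\ref{lem:small}, so the ratio $6/5$ reflects the fact that $\cD_6$ is a smallest family with as many even cycles as vertices and no rainbow even cycle.

The proof also describes what equality in Theorem~\ref{thm:main} requires. If $m=6(n-1)/5$, then the territories partition the colors into sets of size six. By Lemmas~\ref{lem:closed} and~\ref{lem:small}, the family then splits into groups of six cycles, each group having exactly six vertices.

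Dong and Xu \cite{DX} also raise the corresponding problem for cycle lengths in other residue classes. Lemma~\ref{lem:spans} depends on parity, and we do not know a substitute for it in that setting.

\end{document}
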